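\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\sn}{\par\smallskip\noindent}

\begin{document}
\title[A short proof of the characterization of roughly tame fields]{Fixed fields and a short proof of the characterization of roughly tame fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rzepka and Szewczyk proved that all algebraic extensions of a nontrivially valued field are defectless fields if and only if its henselization is roughly tame. We give a short proof of this theorem, in all characteristics and for arbitrary rank. In mixed characteristic, the original proof builds two infinite towers of extensions, one for the value group and one for the residue field. We replace both by the fixed field of a single automorphism that moves a $p$-th root of a $1$-unit.
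\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the relation between defectless fields and tame fields. The defect is a central obstacle in the study of valued fields of positive residue characteristic, and much of the model theory of such fields is developed for classes in which it does not occur (cf.~\cite{KTF,KS}). Being defectless is not inherited by infinite algebraic extensions, whereas being tame is. Rzepka and Szewczyk \cite{RS} showed that in many cases this is the only difference between the two notions.

\begin{theorem}\label{thm_tame}
Let $(K,v)$ be a nontrivially valued henselian field which has equal characteristic or an archimedean value group. Then all algebraic extensions of $(K,v)$ are defectless fields if and only if $(K,v)$ is tame.
\end{theorem}

In mixed characteristic and higher rank, tameness can only be expected of the core field. Henselian fields with a tame core field are called roughly tame (see Section~\ref{sec_core}). The main result of \cite{RS}, which contains Theorem~\ref{thm_tame}, is the following.

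\begin{theorem}\label{thm_main}
Let $(K,v)$ be a valued field, assumed perfect in case $v$ is trivial. Then all algebraic extensions of $(K,v)$ are defectless fields if and only if the henselization of $(K,v)$ is roughly tame.
\end{theorem}

The proviso on trivial valuations is not written out in \cite[Theorem~1.2]{RS}, but it is necessary. An imperfect trivially valued field is not roughly tame, although all its algebraic extensions are defectless.

The difficulty lies in mixed characteristic $(0,p)$. There one has to produce a defect over some algebraic extension of $K$, given that $Kv$ is imperfect or that the convex subgroup generated by $vp$ is not $p$-divisible. The proof in \cite{RS}, which is the only one we know of, treats these cases separately. For the value group it follows a Kummer extension along an infinite tower of roots of Artin--Schreier polynomials \cite[Example~4.8]{RS}. For the residue field it builds a second tower inductively, keeping it linearly disjoint from a given extension \cite[Lemma~4.11 and Example~4.12]{RS}.

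We use one construction for both cases, and it needs no induction. In either case the binomial theorem shows that some $1$-unit $u$ has no $p$-th root in the absolute ramification field $K^r$. Let $L$ be the fixed field of any automorphism over $K^r$ that moves $u^{1/p}$. Then every element of $L^\times$ is a $p$-th power times a power of $u$. As $u$ is a $1$-unit, $L$ has divisible value group and algebraically closed residue field, so $L(u^{1/p})|L$ is a defect extension. This is carried out in Section~\ref{sec_mixed}. Apart from basic valuation theory, the whole proof relies only on the classical facts (A)--(D) stated in Section~\ref{sec_prelim}. No result of \cite{RS} is assumed.

Several ingredients have earlier sources. The use of the core field and of $K^r$ comes from \cite{RS}. So does the plan of finding a field with divisible value group and algebraically closed residue field that is not algebraically closed; there it is carried out in positive characteristic, with the perfect hull of $K^r$. Our fixed field is a variant of Artin's device of taking a maximal subfield that omits a given element (cf.~\cite{Q}). Testing the value group and residue field by means of $1$-units modulo $p$-th powers is familiar from Pop's lemma on valued fields with finitely many $p$-th power classes (see \cite{P} and the exposition in \cite{GKS}). Our contribution is to combine these ideas so that the towers become unnecessary. The material of Sections~\ref{sec_prelim} and~\ref{sec_pos} is standard and is included to make the proof complete.

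\section{Preliminaries}\label{sec_prelim}

We write $vK$, $Kv$, $\cO_K$ and $\cM_K$ for the value group, residue field, valuation ring and maximal ideal of $(K,v)$, and $av$ for the residue of $a\in\cO_K$. The elements of $1+\cM_K$ are the \textbf{$1$-units}. The algebraic and separable closures of $K$ are $\tilde K$ and $K\sep$, and $K^h$ is the henselization. If $K$ is henselian, then $v$ also denotes the unique extension of the valuation to $\tilde K$. General references are \cite{E,EP}.

\subsection{The defect and defectless fields}
A valued field $(K,v)$ is \textbf{defectless} if $[E:K]=\sum_w (wE:vK)[Ew:Kv]$ for each finite extension $E|K$, where $w$ runs through the extensions of $v$ to $E$. For henselian $K$ this says that the \textbf{defect}
\[
d(E|K,v)=\frac{[E:K]}{(vE:vK)[Ev:Kv]}
\]
is always $1$. An extension is \textbf{immediate} if it changes neither the value group nor the residue field. Thus a henselian field with a proper immediate algebraic extension is not defectless. We use two classical facts.
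\sn
\textbf{(A)} (Ostrowski) The defect of a finite extension of a henselian field $K$ is a power of $p$ if $\chara Kv=p>0$, and is $1$ if $\chara Kv=0$ \cite[Ch.~VI, \S12]{ZS}.
\sn
\textbf{(B)} $K$ is defectless if and only if $K^h$ is \cite[Theorem~2.8]{KTF}.

\subsection{Tame fields}
Let $(K,v)$ be henselian. A finite extension $E|K$ is \textbf{tame} if $d(E|K,v)=1$, the extension $Ev|Kv$ is separable, and $\chara Kv$ does not divide $(vE:vK)$. An algebraic extension is tame if its finite subextensions are, and $K$ is a \textbf{tame field} if $\tilde K|K$ is tame. By (A), $K$ is tame whenever $\chara Kv=0$.

The \textbf{absolute ramification field} $K^r$ is the subfield of $K\sep$ fixed by
\begin{equation}\label{ramgp}
\{\sigma\in\Gal(K\sep|K)\mid v(\sigma a-a)>va \text{ for all nonzero } a\in K\sep\}.
\end{equation}
From ramification theory we need the following (see \cite[Ch.~III]{E} and \cite[Lemma~2.13]{KTF}).
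\sn
\textbf{(C)} $K^r$ is the largest tame extension of $K$. If $\chara Kv=p>0$, then $K^rv=(Kv)\sep$, and $vK^r$ consists of all $\gamma\in v\tilde K$ such that $n\gamma\in vK$ for some $n$ prime to $p$.

\begin{lemma}\label{lem_tame}
Let $(K,v)$ be henselian with $\chara Kv=p>0$.
\begin{enumerate}
\item If $K$ is tame, then each algebraic extension $L$ of $K$ is a tame field, and in particular defectless.
\item If $K$ is defectless, $vK$ is $p$-divisible and $Kv$ is perfect, then $K$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (C), $K^r=\tilde K$. So $K$ is perfect and the group \eqref{ramgp} is trivial. The corresponding group for $L$ is a subgroup of it, so $L^r=\tilde K$.

(2) For finite $E|K$, the group $vE/vK$ has no $p$-torsion, $Ev|Kv$ is separable, and the defect is $1$.
\end{proof}

For a valued field $(F,v)$ of residue characteristic $p>0$, consider the subgroup
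\[
H(F)=(F^\times)^p\,(1+\cM_F)
\]
of $F^\times$. Directly from this definition,
\begin{equation}\label{H}
b\in H(F)\ \Longrightarrow\ vb\in p\,vF,\ \text{ and }\ bv\in (Fv)^p \text{ if } vb=0.
\end{equation}

\begin{lemma}\label{lem_imm}
Let $(K,v)$ be henselian with $\chara Kv=p>0$, and let $L$ be a field with $K^r\subseteq L\subseteq\tilde K$. If $H(L)=L^\times$, then $\tilde K|L$ is immediate.
\end{lemma}
\begin{proof}
By \eqref{H}, $vL$ is $p$-divisible and $Lv$ is perfect. They contain $vK^r$ and $K^rv$, respectively. So by (C), $vL$ is the divisible hull $v\tilde K$ of $vK$, and $Lv$ is the algebraic closure $\tilde Kv$ of $Kv$.
\end{proof}

\subsection{Compositions of valuations and the core field}\label{sec_core}
A coarsening $v_0$ of $v$ gives a decomposition $v=v_0\circ v_1$, where $v_1$ is the valuation induced by $v$ on $Kv_0$. We have $(Kv_0)v_1=Kv$ and an exact sequence
\begin{equation}\label{seq}
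0\longrightarrow v_1(Kv_0)\longrightarrow vK\longrightarrow v_0K\longrightarrow 0 .
\end{equation}
\textbf{(D)} If $(K,v)$ is henselian, so are $(K,v_0)$ and $(Kv_0,v_1)$ \cite[Corollary~4.1.4]{EP}.
\sn
The \textbf{core field} of $(K,v)$ is $(Kv_0,v_1)$ for the following choice of $v_0$. If $\chara Kv=0$, take $v_0=v$. If $\chara K>0$, take $v_0$ trivial, so that $K$ is its own core field. In mixed characteristic $(0,p)$, take the coarsening with valuation ring $\cO_K[1/p]$. In this last case $\chara Kv_0=0$, and $v_1(Kv_0)$ is the smallest convex subgroup $(vK)_{vp}$ of $vK$ containing $vp$.

A henselian field is \textbf{roughly tame} if its core field is tame. The choice of $v_0$ is compatible with extensions, so an algebraic extension of valued fields induces an algebraic extension of core fields. The next lemma is also found in \cite[Proposition~4.2]{RS}.

\begin{lemma}\label{lem_core}
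A henselian field $(K,v)$ with $\chara Kv>0$ is defectless if and only if its core field is.
\end{lemma}
\begin{proof}
Only mixed characteristic needs an argument. For finite $E|K$ we have
\begin{align*}
[E:K]&=(v_0E:v_0K)\,[Ev_0:Kv_0] &&\text{by (D) and (A),}\\
(vE:vK)&=(v_0E:v_0K)\,(v_1(Ev_0):v_1(Kv_0)) &&\text{by \eqref{seq}.}
\end{align*}
Hence $d(E|K,v)=d(Ev_0|Kv_0,v_1)$. Moreover, every finite extension of $Kv_0$ has the form $Ev_0$: lift the minimal polynomial of a primitive element to a monic polynomial over $\cO_K[1/p]$, and adjoin a root to $K$.
\end{proof}

\section{Defect extensions in positive characteristic}\label{sec_pos}

Here it suffices to look at the separable closure (cf.~\cite[Lemma~2.1]{KTF}).

\begin{proposition}\label{prop_pos}
Let $(K,v)$ be a nontrivially valued henselian field of characteristic $p>0$. If $K\sep$ is defectless, then $K$ is perfect.
\end{proposition}
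\begin{proof}
Put $L=K\sep$ and fix a nonzero $t\in\cM_K$. For nonzero $b\in\cO_L$, the polynomial $X^p-btX-b$ is separable and monic over $\cO_L$, so it has a root $x\in\cO_L$. Then $b=x^p(1+tx)^{-1}\in H(L)$. Hence $H(L)=L^\times$, and $\tilde K|L$ is immediate by Lemma~\ref{lem_imm}. Since $L$ is defectless, $L=\tilde K$.
\end{proof}

\section{Defect extensions in mixed characteristic}\label{sec_mixed}

Until the proofs of the two theorems, $(K,v)$ is henselian with $\chara K=0$ and $\chara Kv=p>0$. Adjoining the $p$-th roots of unity to $K$ gives an extension of degree prime to $p$, which is tame by (A). So they lie in $K^r$.

\begin{proposition}\label{prop_fix}
Suppose that a $1$-unit $u$ of $K^r$ is not a $p$-th power in $K^r$. Then some algebraic extension $L$ of $K$ has an immediate Galois extension of degree $p$. In particular, $L$ is not defectless.
\end{proposition}
\begin{proof}
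Take $\eta\in\tilde K$ with $\eta^p=u$. Since $\eta\notin K^r$, there is $\sigma\in\Gal(\tilde K|K^r)$ with $\sigma\eta\ne\eta$. Then $\zeta=\sigma\eta/\eta$ is a primitive $p$-th root of unity. Let $L$ be the fixed field of $\sigma$. It contains $u$ and $\zeta$ but not $\eta$, so $L(\eta)|L$ is Galois of degree $p$.

Given $b\in L^\times$, take $y\in\tilde K$ with $y^p=b$. Then $\sigma y=\zeta^iy$ for some $i$. So $c=y\eta^{-i}$ is fixed by $\sigma$, that is, $c\in L$, and
\[
b=c^p\,u^i\in H(L).
\]
Thus $H(L)=L^\times$, and $L(\eta)|L$ is immediate by Lemma~\ref{lem_imm}.
\end{proof}

It remains to see what happens when there is no such $u$.

\begin{lemma}\label{lem_units}
If every $1$-unit of $K$ is a $p$-th power in $K^r$, then $(vK)_{vp}$ is $p$-divisible and $Kv$ is perfect.
\end{lemma}
\begin{proof}
Take $a\in K$ with $0<va\le vp$, and write $1+a=(1+x)^p$ with $x\in K^r$. Passing to residues shows that $vx>0$. By the binomial theorem,
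\[
v(a-x^p)=v\Bigl(\,\sum_{i=1}^{p-1}\binom pi x^i\Bigr)\ge vp+vx>va .
\]
So $x^p/a$ is a $1$-unit, and $a\in H(K^r)$. In particular, $p\in H(K^r)$.

Now take any $b\in K^\times$ with $vb\in(vK)_{vp}$. If $n$ is the largest integer with $n\,vp<vb$, then $b=p^na$ with $0<va\le vp$. Hence $b\in H(K^r)$, and we apply \eqref{H} and (C). First, $vb=p\gamma$ with $\gamma\in vK^r$. As $vK^r/vK$ has no $p$-torsion, $\gamma$ lies in $vK$, and by convexity in $(vK)_{vp}$. Second, if $vb=0$, then $bv$ has a $p$-th root in $(Kv)\sep$. This root is also purely inseparable over $Kv$, so it lies in $Kv$.
\end{proof}

\begin{example}
The proof of Lemma~\ref{lem_units} tells us which $u$ to use in Proposition~\ref{prop_fix}. If $0<va\le vp$ and $va\notin p\,vK$, take $u=1+a$. For $K=\mathbb Q_p$, for instance, $u=1+p$ works. If $c\in\cO_K$ and $cv\notin(Kv)^p$, then $p$ and $pc$ cannot both lie in $H(K^r)$, so one of $1+p$ and $1+pc$ works.
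\end{example}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm_main}}]
If $\chara Kv=0$, both conditions hold by (A) and (B). So let $\chara Kv=p>0$.

Suppose that $K^h$ is roughly tame, and let $L$ be an algebraic extension of $K$, with any extension of $v$. Then $L^h$ is algebraic over a copy of $K^h$, so its core field is algebraic over a tame field. This core field is defectless by Lemma~\ref{lem_tame}(1). Hence $L^h$ is defectless by Lemma~\ref{lem_core}, and $L$ is defectless by (B).

Conversely, suppose that all algebraic extensions of $K$ are defectless fields. The same then holds for $K^h$, so we may assume $K=K^h$. The core field of $K$ is henselian by (D) and defectless by Lemma~\ref{lem_core}. By Lemma~\ref{lem_tame}(2), it is enough to show that it has $p$-divisible value group and perfect residue field.

If $\chara K=p$, the core field is $K$. It is perfect, by Proposition~\ref{prop_pos} if $v$ is nontrivial and by hypothesis otherwise. So $vK$ is $p$-divisible and $Kv$ is perfect.

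If $\chara K=0$, then by Proposition~\ref{prop_fix} every $1$-unit of $K^r$ is a $p$-th power in $K^r$. By Lemma~\ref{lem_units}, the value group $(vK)_{vp}$ of the core field is $p$-divisible and its residue field $Kv$ is perfect.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm_tame}}]
If $\chara Kv=0$, then $K$ is both tame and roughly tame. In the other cases allowed by the theorem, $v_0$ is trivial and $K$ is its own core field. So $K$ is tame if and only if it is roughly tame, and Theorem~\ref{thm_main} applies.
\end{proof}

\end{document}
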